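\documentclass{amsart}
\usepackage{amssymb}
\title[Convergence of the Blasius series]{Steady boundary layers near a stagnation point and the convergence of the Blasius series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{abstract}
Since the work of Blasius in 1908, the steady boundary layer near a stagnation point has been computed as a power series along the wall, whose coefficients solve ordinary differential equations across the layer. We prove that this series converges, uniformly across the layer, at every nodal point of attachment of a real analytic outer flow on a real analytic wall. No symmetry is assumed. As a consequence, the steady three-dimensional Prandtl system has a solution near such a point, and secondary flow is allowed.
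\end{abstract}
\maketitle

\section*{Introduction}
Near a solid wall $S$, a steady incompressible flow of small viscosity is modelled by Prandtl's system
\begin{equation}\tag{$*$}\label{pr}
\begin{gathered}
 \nabla_u u+wu_y-u_{yy}=\nabla_UU,\qquad \dv u+w_y=0,\\
 u=w=0\quad(y=0),\qquad u\to U\quad (y\to\infty).
\end{gathered}
\end{equation}
Here $y\ge0$ is the stretched distance from $S$, $u$ and $w$ are the tangential and normal velocities, and $U$ is the given outer flow. The operators $\nabla$ and $\dv$ are those of $S$. The dimension $d$ of $S$ is $1$ for plane flows and $2$ for three-dimensional flows.

On a smooth body the layer begins at a stagnation point, where $U=0$. Blasius \cite{B} proposed to expand the solution there in powers of the coordinate along the wall. His series was developed by Hiemenz \cite{Hi}, extended to bodies of revolution by Fr\"ossling \cite{Fr} and to general bodies by Howarth \cite{Ho} and Squire \cite{Sq}, and became a standard tool (cf.\ \cite{S}). The closest rigorous results that we know are the following.
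\begin{itemize}
\item For plane and axisymmetric flows, Oleinik constructed the layer near the stagnation point and obtained asymptotic expansions of it (cf.\ \cite[Chapter 3]{OS}). Her proofs reduce \eqref{pr} to a scalar equation with a maximum principle.
\item For $d=2$ without symmetry there is no such reduction, and solvability is one of the open problems listed in \cite{OS}. Howarth \cite{Ho} reduced \eqref{pr} to ordinary differential equations when the wall is flat and $U$ is linear. Shen, Wang and Yang \cite{SWY} studied the structural stability of a class of profiles which includes that of the flat plate.
\end{itemize}
The \emph{unsteady} system is locally solvable in analytic and Gevrey classes (\cite{SC}, \cite{LMY}). That theory uses the time variable and initial data, and neither is available here.

To our knowledge, it has remained open whether the Blasius series converges, even for $d=1$, and whether \eqref{pr} has a solution near the stagnation point of a general three-dimensional body. We answer both questions affirmatively for real analytic data at nodal points of attachment. The result is local along the wall. It does not cover saddle points of attachment or non-analytic data.

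Our setting resembles that of Fujimori et al.\ \cite{F} on zero mean curvature surfaces containing a light-like line. They expand the solution transversally to the line on which the equation degenerates, solve ordinary differential equations along that line, and control the nonlinear terms by weights of size $k^{-2}$ in degree $k$. In our problem the degenerate line is the normal to the wall at the stagnation point, and we borrow their weights. To close the estimates we also need a change of the normal variable, which extends the transformation of von Mises \cite{Mi} to $d\ge2$.

In Section~\ref{sec:main} we derive the formal series, state the theorem, and reduce it to Proposition~\ref{prop:key}. That proposition is proved in Section~\ref{sec:proof}. The facts on ordinary differential equations used in both sections are proved in the appendix.

\section{The Main Theorem}\label{sec:main}
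Let $S$ be a real analytic Riemannian manifold of dimension $d\ge1$, and $U$ a real analytic vector field on $S$. A zero $o$ of $U$ is called a \emph{nodal point of attachment} if the linear part of $U$ at $o$ is diagonalizable with positive eigenvalues $c_1,\dots,c_d$. We take analytic coordinates $x$ centered at $o$ in which the volume element is a constant multiple of $dx$. After a linear change, $U=(c_1x_1,\dots,c_dx_d)+O(|x|^2)$. The equations in \eqref{pr} become
\begin{equation}\label{eq:P}
 u\cdot\nabla u+\Gamma(u,u)+wu_y-u_{yy}=P,\qquad w=-\int_0^y\dv u\,dy,
\end{equation}
where $\nabla$ and $\dv$ are now Euclidean, $\Gamma$ is given by the Christoffel symbols, and $P:=U\cdot\nabla U+\Gamma(U,U)$.

We look for a solution of the form
\begin{equation}\label{eq:series}
 u(x,y)=\sum_{|\alpha|\ge1}u_\alpha(y)x^\alpha
\end{equation}
with linear part $\bar u:=(\phi_1(y)x_1,\dots,\phi_d(y)x_d)$. The linear terms of \eqref{eq:P} give the system of Hiemenz and Howarth,
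\begin{equation}\label{eq:H}
\begin{gathered}
 \phi_i''+F\phi_i'+c_i^2-\phi_i^2=0,\qquad \phi_i(0)=0,\quad\phi_i(\infty)=c_i,\\
 F(y):=\int_0^y(\phi_1+\dots+\phi_d)\,dy .
\end{gathered}
\end{equation}
By Lemma~\ref{lem:profile}, it has a solution with $0\le\phi_i\le c_i$. We fix any such solution. From now on, $C$ and $\kappa$ denote large and small positive constants which depend only on the data and on this solution.

We group the other coefficients as follows. For $\mu\in\Z^d$ with $|\mu|:=\sum_j\mu_j\ge0$, let $a_i$ be the coefficient of $x_ix^\mu$ in the $i$-th component of $u$. Two cases occur. We call $\mu$ \emph{coupled} if all $\mu_j\ge0$; then $a_1,\dots,a_d$ are all present. We call $\mu$ \emph{single} if $\mu_i=-1$ for one $i$ and $\mu_j\ge0$ for $j\neq i$; then only $a_i$ is present. We set
\begin{equation}\label{eq:notation}
\begin{gathered}
 k:=|\mu|+1,\qquad n_j:=\mu_j+1,\qquad
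 \Lambda:=\sum_j\mu_j\phi_j,\qquad \Theta:=\sum_jn_j\phi_j=\Lambda+F',\\
 \cL_ia:=-a''-Fa'+(\Lambda+2\phi_i)a .
\end{gathered}
\end{equation}
Comparing coefficients in \eqref{eq:P}, we get for $|\mu|\ge1$
\begin{equation}\label{eq:rec}
 \cL_ia_i-\phi_i'\int_0^y\sum_jn_ja_j\,dy=R_i,\qquad a_i(0)=0 .
\end{equation}
The integral vanishes if $\mu$ is single. The function $R_i$ is the coefficient of $x_ix^\mu$ in the $i$-th component of
\[
 P-\Gamma(u,u)-\hat u\cdot\nabla\hat u-(w+F)\hat u_y\qquad(\hat u:=u-\bar u),
\]
so it involves only those $u_\alpha$ with $|\alpha|<k$. For example, if $d=1$, $\Gamma=0$, $u_k=f_k'$, $f_k(0)=0$ and $P=\sum P_kx^k$, then \eqref{eq:rec} is Blasius' recursion
\begin{equation}\label{eq:blasius}
 f_k'''+f_1f_k''-(k+1)f_1'f_k'+kf_1''f_k
 =-P_k+\sum_{\substack{p+q=k+1\\p,q\ge2}}p\,(f_p'f_q'-f_pf_q'').
\end{equation}

We call a function \emph{rapidly decreasing} if it is $O(e^{-\lambda y})$ for every $\lambda>0$, and we write $U=\sum U_\alpha x^\alpha$. Suppose that $u_\alpha-U_\alpha$ and $u_\alpha'$ are rapidly decreasing for $|\alpha|<k$. This holds for $k=2$ by Lemma~\ref{lem:profile}. If $A_i$ is the coefficient of $U$ corresponding to $a_i$, the definition of $P$ shows that $R_i-(\Lambda+2\phi_i)A_i$ is rapidly decreasing. In particular $R_i$ is bounded, and \eqref{eq:rec} has exactly one bounded solution by Lemmas~\ref{lem:scalar} and~\ref{lem:coupled}. Moreover $\cL_i(a_i-A_i)$ is rapidly decreasing, and so are $a_i-A_i$ and $a_i'$ by Lemma~\ref{lem:scalar}.

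By induction, there is exactly one formal solution \eqref{eq:series} with linear part $\bar u$ and bounded coefficients vanishing at $y=0$. It satisfies
\begin{equation}\label{eq:limit}
 u_\alpha(y)\to U_\alpha\qquad(y\to\infty).
\end{equation}
We call it the \emph{Blasius series} at $o$. Our result is the following.

\begin{theorem}\label{thm:main}
Let $o$ be a nodal point of attachment of a real analytic vector field $U$ on a real analytic Riemannian manifold $S$. Then there exist $C,r>0$ such that the coefficients of the Blasius series at $o$ satisfy
\begin{equation}\label{eq:main}
 |u_\alpha(y)|+|u_\alpha'(y)|+|u_\alpha''(y)|\le Cr^{-|\alpha|}
 \qquad(|\alpha|\ge1,\ y\ge0).
\end{equation}
In particular, the series converges uniformly on $\{\max_j|x_j|\le r/2\}\times[0,\infty)$, and its sum solves \eqref{pr} there.
\end{theorem}

\begin{corollary}
Let $S$ be a real analytic curve in $\R^2$ or surface in $\R^3$, and let $U$ be the gradient of a real analytic velocity potential on $S$. Then \eqref{pr} has a solution, real analytic along the wall, near each non-degenerate local minimum of the potential.
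\end{corollary}
\begin{proof}
The linear part of $U$ at such a point is the Hessian of the potential, which is self-adjoint and positive definite.
\end{proof}

If $d=2$ and $c_1\ne c_2$, then $\phi_1/c_1\not\equiv\phi_2/c_2$ by \eqref{eq:H}. The direction of $u$ then turns across the layer, that is, the solution has a secondary flow.

We do not estimate \eqref{eq:rec} directly. In \eqref{eq:blasius}, the two terms on the left with a factor of size $k$ almost cancel when $f_k$ is a multiple of $f_1'$. Such an $f_k$ describes a displacement of the layer in the $y$-direction, and we absorb the displacement in a new normal variable $s$.

First we replace $u$ by $\rho^{-1}u(\rho x,y)$. This replaces $\Gamma$ and $P$ by
\[
 \Gamma_\rho:=\rho\,\Gamma(\rho x),\qquad P_\rho:=\rho^{-1}P(\rho x).
\]
Both are holomorphic in $\rho$ near $0$, with $\Gamma_0=0$ and $P_0=(c_1^2x_1,\dots,c_d^2x_d)$. With a second parameter $t$, we consider the following system for a vector $v(x,s)$ and a scalar $h(x,s)$, where $F=F(s)$:
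\begin{equation}\label{eq:T}
\begin{aligned}
 h\bigl(v\cdot\nabla v+\Gamma_\rho(v,v)-P_\rho\bigr)-(1+t)Fv_s-(v_s/h)_s&=0,\\
 \dv(hv)-(1+t)F'&=0 .
\end{aligned}
\end{equation}
For $\rho=t=0$ it has the solution $(\bar u,1)$. If $(v,h)$ is a real solution with $v(x,0)=0$ and $h\ge1/2$, we define $u$ and $w$ by
\begin{equation}\label{eq:back}
 y=Y(x,s):=\int_0^sh\,ds,\qquad u=v,\qquad w=v\cdot\nabla Y-(1+t)F .
\end{equation}
The chain rule gives
\begin{gather}
 u_y=\frac{v_s}h,\qquad u_{yy}=\frac1h\Bigl(\frac{v_s}h\Bigr)_s,\label{eq:chain}\\
 u\cdot\nabla u+wu_y=v\cdot\nabla v-(1+t)F\frac{v_s}h,\qquad
 \dv u+w_y=\frac{\dv(hv)-(1+t)F'}{h}.\notag
\end{gather}
So $u$ solves \eqref{eq:P} with $\Gamma_\rho$ and $P_\rho$ in place of $\Gamma$ and $P$. For $d=1$ and $t=0$, the stream function is $xF(s)$, and $s$ is a rescaled von Mises variable.

Let $\chi(s):=s/(1+s)$. For functions on $[0,\infty)$ of class $C^0$, $C^1$ and $C^2$ respectively, we set
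\[
 |a|_0:=\sup|a|,\qquad |a|_1:=|a|_0+|a'|_0,\qquad
 |a|_{2,k}:=|a''|_0+|(1+s)a'|_0+k|\chi a|_0 .
\]
The last norm is used only when $a(0)=0$. The norm of a vector is the sum of the norms of its components. For a series $f=\sum f_\alpha(s)x^\alpha$ with complex coefficients, we set
\begin{align*}
 \|f\|_\nu&:=\sup_{k\ge0}\,(k+1)^2\sum_{|\alpha|=k}|f_\alpha|_\nu\qquad(\nu=0,1),\\
 \|f\|_2&:=\sup_{k\ge1}\,(k+1)^2\sum_{|\alpha|=k}|f_\alpha|_{2,k}.
\end{align*}
Let $\cC_0$, $\cC_1$ be the Banach spaces of scalar series with finite $\|\cdot\|_0$, $\|\cdot\|_1$. Let $\cV_0$, $\cV_2$ be the Banach spaces of $\C^d$-valued series without constant term with finite $\|\cdot\|_0$, $\|\cdot\|_2$. All these series converge uniformly on $\Delta\times[0,\infty)$, where $\Delta$ is the unit polydisc in $\C^d$.

Theorem~\ref{thm:main} rests on the following assertion.

\begin{proposition}\label{prop:key}
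There exist $\varepsilon,\delta>0$ such that, for complex $\rho,t$ with $|\rho|,|t|<\varepsilon$, the system \eqref{eq:T} has exactly one solution $(v^{\rho,t},h^{\rho,t})\in\cV_2\times\cC_1$ with
\begin{equation}\label{eq:ball}
 \|v^{\rho,t}-\bar u\|_2+\|h^{\rho,t}-1\|_1\le\delta .
\end{equation}
It depends holomorphically on $(\rho,t)$ and has real coefficients for real $(\rho,t)$. The left side of \eqref{eq:ball} is at most $C(|\rho|+|t|)$, and $|h^{\rho,t}-1|\le1/2$ on $\Delta\times[0,\infty)$.
\end{proposition}

We now deduce the theorem. It remains to return to the variable $y$ for \emph{complex} $x$. This is the purpose of $t$, which we use as in Angenent's parameter trick \cite{A}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that \eqref{eq:back} gives the same $u$ for all small real $t$. By Lemma~\ref{lem:profile}, $\xi:=F/F'$ is smooth on $[0,\infty)$, $\xi(0)=0$, $\xi(s)\ge\kappa s$, and $\xi',\xi''$ are bounded. Let $\sigma=\sigma_t$ be the flow of $\xi\,d/ds$ at time $\log(1+t)$. Then
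\[
 F\circ\sigma=(1+t)F,\qquad |\sigma'-1|+|\sigma''|\le C|t|,\qquad|\sigma(s)-s|\le C|t|s .
\]
The first identity shows that
\begin{equation}\label{eq:repar}
 \bigl(v^{\rho,0}\circ\sigma,\ \sigma'\cdot(h^{\rho,0}\circ\sigma)\bigr)
\end{equation}
solves \eqref{eq:T} with parameters $(\rho,t)$. By the two inequalities, the maps $a\mapsto a\circ\sigma$ and $\eta\mapsto\sigma'\cdot(\eta\circ\sigma)$ are bounded for $|\cdot|_{2,k}$ and $|\cdot|_1$ respectively, uniformly in $k$ and small $t$. They also give $|\phi_i\circ\sigma-\phi_i|_{2,1}+|\sigma'-1|_1\le C|t|$, since the derivatives of $\phi_i$ are rapidly decreasing. So \eqref{eq:repar} lies within $C(|\rho|+|t|)$ of $(\bar u,1)$. By uniqueness, it equals $(v^{\rho,t},h^{\rho,t})$ for small real $\rho,t$. Since \eqref{eq:repar} is only a reparametrization in $s$, the function $u$ in \eqref{eq:back} does not depend on $t$.

Next we consider
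\[
 g(\rho,t,x,s):=\frac1s\int_0^s(h^{\rho,t}-1)\,ds=\frac{Y(x,s)}s-1 .
\]
It is continuous up to $s=0$, holomorphic in $(\rho,t,x)$ for $x\in\Delta$, and bounded by $1/2$. For small real $t$ we have $h^{0,t}=\sigma_t'$. Hence $g=0$ and $g_t=\xi(s)/s\ge\kappa$ at $\rho=t=0$. Cauchy's estimates give
\[
 |g-t\,\xi(s)/s|\le C(|\rho|+|t|^2)\qquad(|\rho|,|t|\le\varepsilon/2),
\]
uniformly in $(x,s)$. We fix a small $\tau>0$, and then a small $\rho>0$, so that $C(\rho+\tau^2)<\kappa\tau$. By Rouch\'e's theorem, $g$ has exactly one zero $t=t(x,s)$ in $|t|<\tau$. This zero is continuous in $(x,s)$, holomorphic in $x$, and real for real $x$.

At $t=t(x,s)$ we have $Y(x,s)=s$. So for real $x\in\Delta$, by \eqref{eq:back} and \eqref{eq:chain}, the values of $u$, $u_y$, $u_{yy}$ at the point $(x,s)$ are
\[
 v^{\rho,t},\qquad \frac{v_s^{\rho,t}}{h^{\rho,t}},\qquad
 \frac1{h^{\rho,t}}\Bigl(\frac{v_s^{\rho,t}}{h^{\rho,t}}\Bigr)_s,
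\]
evaluated at $(x,s)$ and $t=t(x,s)$. These three expressions are bounded and continuous on $\Delta\times[0,\infty)$, and holomorphic in $x$. By the identity theorem, each is the $y$-derivative of the preceding one for complex $x$ too, and the rescaled equation \eqref{eq:P} holds on $\Delta\times[0,\infty)$. After we undo the scaling, Cauchy's estimates show that the Taylor coefficients of $u$ satisfy \eqref{eq:main} with $r=\rho$.

Finally, the linear part of $v^{\rho,0}$ and the constant term of $h^{\rho,0}$ together solve \eqref{eq:T} with $\rho=t=0$, and satisfy \eqref{eq:ball}. So they equal $(\bar u,1)$, and the linear part of $u$ is $\bar u$. The Taylor series of $u$ is therefore the Blasius series. The condition at $y=\infty$ follows from \eqref{eq:limit} and uniform convergence.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}
Let $D$ be the operator which multiplies $x^\alpha$ by $|\alpha|+1$. We write \eqref{eq:T} as $N=(N_1,N_2)=0$, where $N_1$ is the left side of the first equation and
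\[
 N_2:=\chi^{-1}D^{-1}\bigl(\dv(hv)-(1+t)F'\bigr).
\]
We shall prove two facts.
\begin{enumerate}
\item $N$ is holomorphic from a neighborhood of $(0,0,\bar u,1)$ in $\C^2\times\cV_2\times\cC_1$ to $\cV_0\times\cC_1$.
\item Its derivative $L$ with respect to $(v,h)$ at that point has a bounded inverse.
\end{enumerate}
The proposition then follows from the holomorphic implicit function theorem in Banach spaces. Reality follows from uniqueness, and the bound on $h^{\rho,t}-1$ from taking $\delta$ small.

\subsection*{The estimation of the nonlinear terms}
As in \cite{F}, the weights are chosen so that products cause no loss. Indeed, \eqref{eq:conv} gives
\begin{equation}\label{eq:algebra}
 \|fg\|_\nu\le7\|f\|_\nu\|g\|_\nu\qquad(\nu=0,1).
\end{equation}
In particular, $h\mapsto1/h$ is holomorphic near $1$ in $\cC_1$.

If $a(0)=0$, then $a/\chi=a+\int_0^1a'(\tau s)\,d\tau$. Hence $|a/\chi|_1\le C|a|_{2,k}$ for all $k\ge1$. So, componentwise, $v\mapsto v/\chi$ is bounded from $\cV_2$ to $\cC_1$. The maps sending $v$ to
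\[
 v,\qquad \chi\,\partial v/\partial x_j,\qquad v_s,\qquad Fv_s,\qquad v_{ss}
\]
are bounded from $\cV_2$ to $\cC_0$. For the second of these we use the term $k|\chi a|_0$ of the norm. Also $D^{-1}\partial/\partial x_j$ is bounded on $\cC_1$. Now
\begin{gather*}
 v\cdot\nabla v=\sum_j\frac{v_j}\chi\Bigl(\chi\frac{\partial v}{\partial x_j}\Bigr),\qquad
 \Bigl(\frac{v_s}h\Bigr)_s=\frac{v_{ss}}h-\frac{v_sh_s}{h^2},\\
 N_2=D^{-1}\dv\Bigl(h\,\frac v\chi\Bigr)-(1+t)\frac{F'}\chi .
\end{gather*}
The coefficients of $\Gamma_\rho$ and $P_\rho$ are holomorphic functions of small $\rho$ with values in $\cC_0$, and $N_1$ has no constant term. So (1) follows from \eqref{eq:algebra}.

\subsection*{The linearized system for a fixed $\mu$}
Let $a_i$ be the coefficient of $x_ix^\mu$ in the $i$-th component of the variation of $v$. For coupled $\mu$, let $\eta$ be the coefficient of $x^\mu$ in the variation of $h$. The operator $L$ acts separately on each $\mu$ with $|\mu|\ge0$. To prove (2), it suffices to invert it for each $\mu$, with a bound independent of $\mu$.

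For each $a_i$ that is present, Lemma~\ref{lem:profile} gives
\begin{equation}\label{eq:V}
 \kappa k\chi\le\Lambda+2\phi_i\le Ck\chi .
\end{equation}
If $\mu$ is single, the equation is $\cL_ia_i=R_i$, and Lemma~\ref{lem:scalar} gives the desired inverse.

Let $\mu$ be coupled. Using \eqref{eq:H}, we find the system
\begin{align}
 \cL_ia_i+\phi_i'\eta'+(2\phi_i''+F\phi_i')\eta&=R_i,\qquad a_i(0)=0,\label{eq:L1}\\
 \sum_jn_ja_j+\Theta\eta&=\Theta T.\label{eq:L2}
\end{align}
Here we have written the second component of $L$ as $\Theta T/(k\chi)$. This is harmless, because $\Theta/(k\chi)$ and its reciprocal are bounded in $|\cdot|_1$ uniformly in $\mu$. We must show that there is exactly one solution with finite norms, and that
\begin{equation}\label{eq:goal}
 |a|_{2,k}+|\eta|_1\le C(|R|_0+|T|_1).
\end{equation}
Replacing $\eta$ by $\eta-T$ changes $|R|_0$ by at most $C|T|_1$. So we assume $T=0$.

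Differentiating \eqref{eq:H} gives
\begin{equation}\label{eq:shift}
 \cL_i\phi_i'=\Theta\phi_i' .
\end{equation}
This expresses the invariance of Prandtl's equations under displacements in $y$, which also underlies the cancellations in \cite{AWXY} and \cite{MW}. We set
\[
 \zeta:=\int_0^s\eta\,ds,\qquad \tilde a_i:=a_i-\zeta\phi_i',\qquad
 M:=\int_0^s\sum_jn_j\tilde a_j\,ds .
\]
By \eqref{eq:shift}, the equations \eqref{eq:L1} and \eqref{eq:L2} become
\[
 \cL_i\tilde a_i+\Theta\zeta\phi_i'=R_i,\qquad M+\Theta\zeta=0 .
\]
Thus $\tilde a$ is a bounded solution of \eqref{eq:rec}, and uniqueness follows from Lemma~\ref{lem:coupled}.

Conversely, let $\tilde a$ be the solution given by that lemma, and set $\zeta:=-M/\Theta$. Since $M$ is of class $C^3$ with $M(0)=M'(0)=0$, and $\Theta$ has a simple zero at $0$, the function $\zeta$ is of class $C^2$ and $\zeta(0)=0$. For $s\ge1$, we have $M=O(s)$ with $M'$ and $M''$ bounded, while $\Theta'$ and $\Theta''$ are rapidly decreasing. So $\eta:=\zeta'$ and $a_i:=\tilde a_i+\zeta\phi_i'$ have finite norms, and they solve the system.

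By the open mapping theorem, \eqref{eq:goal} holds with a constant depending on $\mu$. It remains to find a uniform constant for large $k$.

\subsection*{The estimation of $\eta$}
We set $n:=\sum_jn_j$, so that $k\le n\le dk$, and
\[
 \theta:=\frac\Theta n,\qquad
 q:=-(\theta''+F\theta')=\sum_j\frac{n_j}n(c_j^2-\phi_j^2)\ge0 .
\]
Since $\theta$ is a convex combination of the $\phi_j$, it is increasing. Uniformly in $\mu$, we have $\kappa\chi\le\theta\le C\chi$, $\theta+\theta'\ge\kappa$, and $0\le F\theta'+3q\le C$.

We multiply \eqref{eq:L1} by $n_i/n$ and sum over $i$. We write $\Lambda=\Theta-F'$ and substitute $\sum_jn_ja_j=-n\theta\eta$, which also shows that $\eta$ is of class $C^2$ for $s>0$. The result is
\begin{equation}\label{eq:eta}
 \cA\eta:=-\theta\eta''-(3\theta'+F\theta)\eta'+W\eta=G,
\end{equation}
where
\[
 W:=n\theta^2+F\theta'+3q,\qquad
 G:=\sum_j\frac{n_j}n\bigl((2\phi_j-F')a_j-R_j\bigr).
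\]
Since $|2\phi_j-F'|\le C\chi$, we have
\begin{equation}\label{eq:G}
 |G|_0\le|R|_0+\frac Ck|a|_{2,k}.
\end{equation}
Thus the coupling between the components is weak for large $k$.

Let $\ell:=n^{-1/3}$ and $b:=(\theta+\ell)^{-2}$. Then
\begin{align*}
 \cA b&=\frac{6\ell\,\theta'^2}{(\theta+\ell)^4}-\frac{2\theta q}{(\theta+\ell)^3}
 +\frac{n\theta^2+F\theta'+3q}{(\theta+\ell)^2}\\
 &\ge n\left[6\theta'^2\Bigl(\frac\ell{\theta+\ell}\Bigr)^4
 +\Bigl(\frac\theta{\theta+\ell}\Bigr)^2\right]\ge\kappa n .
\end{align*}
For the last step, the bracket is at least $1/4$ where $\theta\ge\ell$, and at least $(\theta'^2+\theta^2)/4$ where $\theta\le\ell$.

Let $\Phi:=\int_0^sF\,ds$ and $p:=\theta^3e^\Phi$. Then $\theta^{-1}\cA z=-p^{-1}(pz')'+(W/\theta)z$. Applying Lemma~\ref{lem:comp} to $\pm\eta-|G|_0\,b/(\kappa n)$, we get
\[
 |\eta|\le\frac{C|G|_0}{n(\theta+\ell)^2},\qquad\text{and hence}\qquad
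 |\eta|_0+|W\eta|_0\le C|G|_0 .
\]
Integrating \eqref{eq:eta}, and using the monotonicity of $\theta$ and \eqref{eq:gauss}, we also get
\[
 |\eta'|=\frac1{\theta^3e^\Phi}\left|\int_0^s\theta^2e^\Phi(W\eta-G)\,ds\right|
 \le\frac{C|G|_0}{\theta e^\Phi}\int_0^se^\Phi\,ds\le C|G|_0 .
\]
So $|\eta|_1\le C|G|_0$.

\subsection*{The estimation of $a$}
We apply Lemma~\ref{lem:scalar} to \eqref{eq:L1}. With the bound just obtained and \eqref{eq:G}, this gives
\[
 |a|_{2,k}+|\eta|_1\le C(|R|_0+|\eta|_1)\le C|R|_0+\frac Ck|a|_{2,k}.
\]
The last term can be absorbed for all large $k$, and only finitely many $\mu$ remain. This proves \eqref{eq:goal}, and hence Proposition~\ref{prop:key}. \qed

\appendix
\section{Inequalities used in the proof of Theorem~\ref{thm:main}}
For positive integers with $p+q=m$, we have $(pq)^{-2}=m^{-2}(p^{-1}+q^{-1})^2\le2m^{-2}(p^{-2}+q^{-2})$. Therefore
\begin{equation}\label{eq:conv}
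 \sum_{p+q=m}\frac1{p^2q^2}\le\frac{2\pi^2}{3m^2}<\frac7{m^2}.
\end{equation}
This is a form of \cite[Lemma A.1]{F}. The remaining assertions concern functions of one variable $s\ge0$, and we keep the notation $\Phi=\int_0^sF\,ds$. The first is classical, and we include a proof for completeness.

\begin{lemma}\label{lem:profile}
The system \eqref{eq:H} has a solution with $0\le\phi_i\le c_i$. Every such solution is smooth and has the following properties.
\begin{enumerate}
\item $\phi_i'>0$ on $[0,\infty)$, and $c_i-\phi_i$ and all its derivatives are rapidly decreasing.
\item $\kappa\chi\le\phi_i\le C\chi$, $|\phi_i/\chi|_1\le C$ and $\phi_i+\phi_i'\ge\kappa$.
\item It holds that
\begin{equation}\label{eq:gauss}
 \frac{\kappa s}{(1+s)^2}\le e^{-\Phi(s)}\int_0^se^\Phi\,ds\le\frac{Cs}{(1+s)^2}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi_i$ be the solution of $\psi_i'=(c_i-\psi_i)\sqrt{2(2c_i+\psi_i)/3}$ with $\psi_i(0)=0$. It increases to $c_i$ and satisfies $\psi_i''+c_i^2-\psi_i^2=0$. Let $\mathcal K$ be the closed convex set of continuous $(\phi_1,\dots,\phi_d)$ with $\psi_i\le\phi_i\le c_i$, with the supremum norm.

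An element of $\mathcal K$ defines $F\ge0$ as in \eqref{eq:H}. For the problem
\[
 z''+Fz'+c_i^2-z^2=0,\qquad z(0)=0,
\]
$\psi_i$ is a subsolution and $c_i$ is a supersolution. Solving on bounded intervals and passing to the limit, we get a solution $z_i$ between them. It is unique by the maximum principle. The resulting map of $\mathcal K$ to itself has precompact image, by local $C^2$ bounds and since $\psi_i\to c_i$. It is continuous by uniqueness. Schauder's theorem gives a solution of \eqref{eq:H}.

Now take any solution with $0\le\phi_i\le c_i$. Uniqueness for the initial value problem gives $\phi_i<c_i$, so $e^\Phi\phi_i'$ is strictly decreasing. It stays positive, because $\phi_i\to c_i$. Thus $0<\phi_i'\le\phi_i'(0)e^{-\Phi}$. Since $F'$ increases to $\sum c_i$, we have $\kappa s\le F\le Cs$ and $\Phi\ge\kappa s^2$ for $s\ge1$. This and \eqref{eq:H} give (1), and (2) follows from (1).

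By the convexity of $\Phi$,
\[
 (1-\tau/s)\Phi(s)\le\Phi(s)-\Phi(\tau)\le(s-\tau)F(s)\qquad(0\le\tau\le s).
\]
This gives (3) for $s\ge1$. The case $s\le1$ is clear.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $p=e^\Phi$, or $p=\theta^3e^\Phi$ with $\theta$ a convex combination of the $\phi_i$. Let $V$ be continuous and positive on $(0,\infty)$, with $\inf_{s\ge1}V>0$. Suppose that $z\in C^1[s_0,\infty)\cap C^2(s_0,\infty)$ is bounded, where $s_0\ge0$, and that $(pz')'\ge pVz$. If $z(s_0)\le0$ or $p(s_0)=0$, then $z\le0$.
\end{lemma}
\begin{proof}
Suppose that $z$ is positive somewhere. Then $z(s_1)>0$ and $z'(s_1)>0$ for some $s_1>s_0$. If $z(s_0)\le0$, this follows from the mean value theorem. If $z(s_0)>0$ and $p(s_0)=0$, it holds because $pz'$ vanishes at $s_0$ and is strictly increasing near $s_0$.

The function $pz'$ increases as long as $z>0$, so $z$ is increasing on $[s_1,\infty)$. Integrating the inequality and using \eqref{eq:gauss}, we see that $sz'$ is bounded below by a positive constant for large $s$. This contradicts the boundedness of $z$.
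\end{proof}

The next assertion applies to $\cL_i$, by \eqref{eq:V}.

\begin{lemma}\label{lem:scalar}
Let $k\ge1$ and $\cL a:=-a''-Fa'+Va$, where $V$ is continuous and $\kappa k\chi\le V\le Ck\chi$.
\begin{enumerate}
\item For each bounded continuous $R$, the problem $\cL a=R$, $a(0)=0$ has exactly one bounded solution. It satisfies $|a|_{2,k}\le C|R|_0$, with $C$ independent of $k$.
\item If $z$ is a bounded $C^2$ function and $\cL z$ is rapidly decreasing, then so are $z$ and $z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Uniqueness follows from Lemma~\ref{lem:comp}. Let $\phi:=\phi_1$, $\beta:=Kk^{-1/3}$ with $K\ge1$, and $b:=(\phi^2+\beta^2)^{-1/2}$. By \eqref{eq:H},
\[
 \cL b=(\beta^2-2\phi^2)\phi'^2b^5-(c_1^2-\phi^2)\phi b^3+Vb .
\]
Since $\phi b\le1$ and $b\le1/\beta$, the negative terms are bounded in absolute value by
\[
 C(\beta^{-3}+\beta^{-2})\phi b\le CK^{-2}k\phi b .
\]
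We fix $K$ so large that this is at most $Vb/2$. Then
\[
 \cL b\ge\beta^2\phi'^2b^5+\kappa k\phi b\ge\kappa' k
\]
for some $\kappa'>0$ independent of $k$. Indeed, where $\phi\ge\beta$ we have $\phi b\ge1/\sqrt2$. Where $\phi\le\beta$, the middle expression is at least a fixed multiple of $k(\phi'^2+\phi)$.

By the maximum principle, the solutions on bounded intervals with zero boundary values satisfy $|a|\le|R|_0\,b/(\kappa'k)$. Passing to the limit, we get a solution on $[0,\infty)$ with
\[
 |a|_0+k|\chi a|_0+|Va|_0\le C|R|_0 .
\]
We have
\begin{equation}\label{eq:aprime}
 a'=e^{-\Phi}\Bigl(a'(0)+\int_0^se^\Phi(Va-R)\,ds\Bigr).
\end{equation}
Integration over $[0,1]$ gives $|a'(0)|\le C|R|_0$. Then \eqref{eq:gauss} bounds $(1+s)a'$, and the equation bounds $a''$.

(2) For each $\lambda>0$, we have $\cL e^{-\lambda s}\ge e^{-\lambda s}$ for large $s$. So $z=O(e^{-\lambda s})$ by Lemma~\ref{lem:comp}. The same bound for $z'$ follows from the formula \eqref{eq:aprime} for $z$, since $(\Phi-\lambda s)'\ge1$ for large $s$.
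\end{proof}

The last assertion shows that no resonance occurs in the Blasius series. Its proof uses the positive solution $(\phi_1',\dots,\phi_d')$ as a barrier for the whole system.

\begin{lemma}\label{lem:coupled}
Let $\mu$ be coupled, where $\mu=0$ is allowed. For bounded continuous $R_1,\dots,R_d$, the system \eqref{eq:rec} has exactly one bounded solution, and $|a|_{2,k}<\infty$.
\end{lemma}
\begin{proof}
Set $M:=\int_0^s\sum_jn_ja_j\,ds$. The map $a\mapsto(\phi_1'M,\dots,\phi_d'M)$ is compact on bounded continuous functions, by the Arzel\`a--Ascoli theorem and the decay of $\phi_i'$. By Lemma~\ref{lem:scalar} and the Fredholm alternative, it suffices to show that $a=0$ when $R=0$.

In that case $\cL_ia_i=\phi_i'M$ is rapidly decreasing. So $a_i$ is rapidly decreasing and $M$ is bounded. Hence $\gamma:=\sup_{s>0}|M|/\Theta$ is finite. By \eqref{eq:shift},
\[
 \cL_i(\pm a_i-\gamma\phi_i')=\phi_i'(\pm M-\gamma\Theta)\le0,
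\]
and Lemma~\ref{lem:comp} gives $|a_i|\le\gamma\phi_i'$. Moreover,
\[
 \gamma\Theta-|M|\ge\int_0^s\sum_jn_j(\gamma\phi_j'-|a_j|)\,ds .
\]
The integrand is non-negative. If $\gamma>0$, it is positive at $s=0$, because $a_j(0)=0$ and $\phi_j'(0)>0$. The integral is then at least a positive multiple of $\chi$, and hence of $\Theta$. This contradicts the definition of $\gamma$. So $\gamma=0$ and $a=0$.
\end{proof}

\end{document}
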